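\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}

\begin{document}

\title{The Szlenk indices of all the duals of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cP$ be the set of Szlenk indices of infinite dimensional Banach spaces with separable dual. We show that $(\alpha_k)_{k\ge0}$ is the sequence of Szlenk indices of the iterated duals of an infinite dimensional separable Banach space if and only if $\alpha_k\in\cP\cup\{\infty\}$ and $\alpha_k\le\alpha_{k+2}$ for all $k$. This completes a theorem of Causey and Lancien. The natural non separable analogue is false: if $X$ and $X^*$ have index $\omega$, then every iterated dual of $X$ which is Asplund has index at most $\omega_1\cdot\omega$, and this bound is attained. We describe all the sequences arising from arbitrary Banach spaces when $\alpha_0=\alpha_1=\omega$, and when $\alpha_0,\alpha_1>\omega$.
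\end{abstract}

\maketitle

\section{Introduction and notation}

This paper is about the values taken by the Szlenk index along the sequence $X=X^{(0)}$, $X^*=X^{(1)}$, $X^{**}=X^{(2)},\ldots$ of the duals of a real Banach space $X$. We start with the definition of the index.

For a weak$^*$-compact set $K\subset X^*$ and $\eps>0$, the set $s_\eps(K)$ is obtained by removing from $K$ its relatively weak$^*$-open subsets of diameter at most $\eps$. Iterating, with intersections at limit stages, we get sets $s_\eps^\xi(K)$ for all ordinals $\xi$. We write $Sz(K,\eps)$ for the first $\xi$ such that $s^\xi_\eps(K)$ is empty. If there is none, we put $Sz(K,\eps)=\infty$, a symbol larger than all ordinals. Finally, $Sz(K)=\sup_{\eps>0}Sz(K,\eps)$, $Sz(X,\eps)=Sz(B_{X^*},\eps)$ and $Sz(X)=Sz(B_{X^*})$, where $B_{X^*}$ is the closed unit ball of $X^*$. We call $(Sz(X^{(k)}))_{k\ge0}$ the \emph{Szlenk sequence} of $X$.

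The index goes back to Szlenk \cite{Szlenk}, and its range was found by Causey \cite[Theorem 1.5]{Causey}. The indices of infinite dimensional Asplund spaces form the class $\cR$ of all ordinals $\omega^\delta$ such that $\delta$ is a successor or has cofinality $\omega$, and $\delta$ is not of the form $\omega^\xi$ with $\xi$ a limit ordinal. Separable spaces account for the set $\cP$ of countable members of $\cR$. Causey and Lancien \cite[Theorem 1.1]{CL} then proved that for $n\ge1$ and $\alpha\in\cP$, some separable space has a Szlenk sequence which begins with $n$ terms equal to $\omega$, followed by $\alpha$. We know of no later progress on this question.

Since $X^{(k)}$ embeds into $X^{(k+2)}$, the Szlenk sequence $(\alpha_k)_{k\ge0}$ of an infinite dimensional space satisfies
$$\alpha_k\in\cR\cup\{\infty\}\quad\text{and}\quad\alpha_k\le\alpha_{k+2}\quad\text{for all }k\ge0.$$
A sequence with these properties will be called \emph{admissible}. Our first result settles the separable case.

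\begin{Thm}\label{sep}
A sequence is the Szlenk sequence of an infinite dimensional separable Banach space if and only if it is admissible and all its terms belong to $\cP\cup\{\infty\}$.
\end{Thm}

The necessity is not automatic, because a dual of a separable space may be a non separable Asplund space.

One would now expect every admissible sequence to be the Szlenk sequence of some Banach space. This is false, but only because of the value $\omega$.

\begin{Thm}\label{nonsep}
Let $(\alpha_k)_{k\ge0}$ be admissible.

(i) If $\alpha_0>\omega$ and $\alpha_1>\omega$, then $(\alpha_k)$ is the Szlenk sequence of a Banach space.

(ii) If $\alpha_0=\alpha_1=\omega$, then $(\alpha_k)$ is the Szlenk sequence of a Banach space if and only if all its terms belong to $\cP\cup\{\omega_1\cdot\omega,\infty\}$.
\end{Thm}

When exactly one of $\alpha_0,\alpha_1$ is $\omega$, we obtain a necessary condition (Proposition \ref{mixed}) but no complete description. We do get the exact range of validity of the theorem of Causey and Lancien.

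\begin{Cor}\label{range}
Let $n\ge1$, and let $X$ run over all Banach spaces such that $Sz(X^{(k)})=\omega$ for $0\le k<n$. The class of values of $Sz(X^{(n)})$ is $\cR\cup\{\infty\}$ if $n=1$, and $\cP\cup\{\omega_1\cdot\omega,\infty\}$ if $n\ge2$.
\end{Cor}

Our building blocks come from the next statement, which is \cite[Theorem 1.3]{CL} when $\alpha$ is countable. A space is \emph{Hilbertian} if it is isomorphic to a Hilbert space, of finite or infinite dimension. An \emph{exhaustion} of a Banach space is a non decreasing sequence of Hilbertian subspaces with dense union.

\begin{Thm}\label{refl}
For every $\alpha\in\cR$ there is a reflexive space $G_\alpha$, with an exhaustion and a (possibly uncountable) unconditional basis, such that $Sz(G_\alpha)=\alpha$ and $Sz(G_\alpha^*)=\omega$. It is separable if $\alpha\in\cP$.
\end{Thm}

All our examples are instances of one construction, studied in Section 2. Theorem \ref{refl} is proved in Section 3, and the existence parts of Theorems \ref{sep} and \ref{nonsep} in Section 4. The two necessity statements are proved in Sections 5 and 6.

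We end this introduction with the facts that will be used throughout (see \cite{Survey,Brooker}). The index is an isomorphic invariant, it does not increase when passing to a subspace or a quotient, and $Sz(X\oplus Z)=\max\{Sz(X),Sz(Z)\}$. We have $Sz(X)<\infty$ exactly when $X$ is Asplund. For separable $X$, this is equivalent to the separability of $X^*$, and to $Sz(X)<\omega_1$. Hilbertian spaces have index at most $\omega$. We also need two deeper results.

\begin{Thm}[Brooker \cite{Brooker}]\label{sums}
Let $\delta\ge1$. The $\ell_2$-sum, or the $c_0$-sum, of a family $(X_i)_{i\in I}$ has index at most $\omega^\delta$ if and only if $\sup_iSz(X_i,\eps)<\omega^\delta$ for all $\eps>0$. In particular, $Sz(\ell_2(I,X))=Sz(c_0(I,X))=Sz(X)$ if $X$ is infinite dimensional and $I\ne\emptyset$.
\end{Thm}

\begin{Thm}[Causey {\cite[Theorem 1.1]{Causey}}]\label{hull}
Let $K\subset X^*$ be weak$^*$-compact with $\|x\|=\sup_{f\in K}f(x)$ for all $x\in X$. If $Sz(K)\le\omega^\delta$, then $Sz(X)\le\omega^\delta$.
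\end{Thm}

\section{James sums over a forest}

\subsection{Two lemmas on the Szlenk derivation}

The first lemma puts \cite[Lemma 2.5]{Causey} and \cite[Lemma 2.2]{BL} in a common form.

\begin{Lem}\label{maps}
Let $\Omega$ be a compact space and let $p:\Omega\to X^*$ and $q:\Omega\to Z^*$ be weak$^*$-continuous. Let $\sigma,\eps>0$ be such that $\|p(a)-p(b)\|\le\sigma$ implies $\|q(a)-q(b)\|\le\eps$. Then $Sz(q(\Omega),2\eps)\le Sz(p(\Omega),\sigma)$. In particular, if $L\subset X^*$ is weak$^*$-compact, then

(i) $Sz(q(L))\le Sz(L)$ for every weak$^*$-continuous Lipschitz map $q:L\to Z^*$;

(ii) $Sz(L+\eps B_{X^*},6\eps)\le Sz(L,\eps)$ for every $\eps>0$.
\end{Lem}

\begin{proof}
Let $\Omega_\xi=p^{-1}(s_\sigma^\xi(p(\Omega)))$. We show by induction that $s_{2\eps}^\xi(q(\Omega))\subset q(\Omega_\xi)$. Limit steps follow from compactness. Assume the inclusion for $\xi$ and let $h\in s_{2\eps}^{\xi+1}(q(\Omega))$. There is a net $(a_i)$ in $\Omega_\xi$ such that $q(a_i)\to h$ weak$^*$ and $\|q(a_i)-h\|>\eps$. We may assume that it converges to some $a\in\Omega_\xi$. Then $q(a)=h$ and $\|p(a_i)-p(a)\|>\sigma$, so $a\in\Omega_{\xi+1}$.

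For (i), take $\Omega=L$ and $p$ the inclusion. For (ii), take $\Omega=L\times\eps B_{X^*}$, $p(f,g)=f$ and $q(f,g)=f+g$.
\end{proof}

The second one is a version of the usual homogeneity argument.

\begin{Lem}\label{slices}
Let $\theta\ge1$ be an ordinal and $D$ a dense subset of $B_X$. Assume that for every $\eps\in(0,1)$ there is $\eta\in(0,1)$ with the following property: for each $x\in D$ there is a weak$^*$-compact set $L\subset X^*$ such that $Sz(L,\eps)\le\theta$ and
$$\{f\in B_{X^*}:\ f(x)>1-\eta\}\subset L+\eps B_{X^*}.$$
Then $Sz(X)\le\theta\cdot\omega$.
\end{Lem}

\begin{proof}
Write $B=B_{X^*}$. If $U$ is weak$^*$-open, $C$ is weak$^*$-compact and $U\cap B\subset C$, then by induction $U\cap s_{6\eps}^\xi(B)\subset s_{6\eps}^\xi(C)$ for all $\xi$. So, by Lemma \ref{maps}(ii), $s_{6\eps}^\theta(B)$ misses all the above slices and is contained in $(1-\eta)B$. For $0<r\le1$ we get $s_{6\eps}^\theta(rB)=r\,s_{6\eps/r}^\theta(B)\subset r(1-\eta)B$. Hence $s_{6\eps}^{\theta\cdot n}(B)\subset(1-\eta)^nB$ for all $n$, and $Sz(X,6\eps)\le\theta\cdot n+1$ for large $n$.
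\end{proof}

\subsection{The spaces $J(V)$}

A \emph{forest} is a partially ordered set $(T,\preceq)$ in which the predecessors of any point form a finite chain. A \emph{segment} is a chain $S$, possibly empty or infinite, which contains every point lying between two of its points. A subset of $T$ is \emph{initial} if it contains all the predecessors of its points.

Let $(H_t)_{t\in T}$ be Banach spaces and let $c_{00}$ be their algebraic direct sum. For $A\subset T$, we denote by $P_A$ the corresponding coordinate projection. Let $V$ be the completion of $c_{00}$ under a norm which extends the norm of each $H_t$ and satisfies $\|P_S\|\le1$ for all segments $S$. We define $J=J(V)$ as the completion of $c_{00}$ under
$$\|a\|_J=\sup\Big\{\Big(\sum_{j=1}^n\|P_{S_j}a\|_V^2\Big)^{1/2}:\ S_1,\ldots,S_n\text{ pairwise disjoint segments}\Big\}.$$
If $A$ is initial and $S$ is a segment, then $S\cap A$ and $S\setminus A$ are segments. Therefore
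\begin{equation}\label{lower}
\|a\|_J^2\ge\|P_Aa\|_J^2+\|a-P_Aa\|_J^2\qquad(a\in J,\ A\text{ initial}).
\end{equation}
We let $J_*=J(V)_*$ be the closure in $J^*$ of the union of the spaces $P_A^*J^*$, where $A$ is finite and initial.

For $T=\N$ and $H_t=\R$, $J(V)$ is the space $V^{\ell_2}$ of \cite[Section 3]{CL}, which comes from work of Odell, Schlumprecht and Zs\'ak. The proof of (i) below adapts that of \cite[Proposition 3.2]{CL}.

\begin{Prop}\label{J}
(i) If $V$ is infinite dimensional, then $Sz(J)\le Sz(V)$.

(ii) If all the $H_t$ are Hilbertian, then $J$ is canonically the dual of $J_*$, and $Sz(J_*)\le\omega^2$. If they are all finite dimensional, then $Sz(J_*)\le\omega$.
\end{Prop}

\begin{proof}
(i) If $(S_s)_{s\in T}$ are pairwise disjoint segments and $u\in\ell_2(T,V^*)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big|\sum_{s\in T}u_s(P_{S_s}a)\Big|\le\|u\|\,\|a\|_J\qquad(a\in c_{00}).
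\end{equation}
Let $M$ be the set of all $g$ in the unit ball of $\ell_2(T,V^*)=\ell_2(T,V)^*$ for which there are pairwise disjoint segments $(S_s)_{s\in T}$ such that, for each $s$, $g_s=g_sP_{S_s}$ and $S_s$ is empty or has least element $s$. Such families of segments form a compact subset of $(2^T)^T$. The condition $g_s=g_sP_{S_s}$ means that $g_s$ vanishes on $H_t$ for all $t\notin S_s$, and this passes to limits. So $M$ is weak$^*$-compact.

By \eqref{CS}, the formula $\pi(g)(a)=\sum_sg_s(a)$, $a\in c_{00}$, defines a map $\pi:M\to B_{J^*}$. Only the finitely many $s$ lying at or below a point of the support of $a$ contribute to this sum. So $\pi$ is weak$^*$-continuous. Let $g,g'\in M$, with segments $(S_s)$ and $(S'_s)$. Each $S'_s\setminus S_s$ is a final part of $S'_s$, hence a segment, and
$$g_s-g'_s=(g_s-g'_s)P_{S_s}+(g_s-g'_s)P_{S'_s\setminus S_s}.$$
Two applications of \eqref{CS} give $\|\pi(g)-\pi(g')\|\le2\|g-g'\|$. By Lemma \ref{maps}(i) and Theorem \ref{sums}, $Sz(\pi(M))\le Sz(V)$.

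Now let $a\in c_{00}$, let $S_1,\ldots,S_n$ be disjoint non empty segments and let $\sum_jc_j^2\le1$. Choose $u_j\in B_{V^*}$ with $u_j(P_{S_j}a)=\|P_{S_j}a\|_V$. Placing $c_ju_jP_{S_j}$ at the coordinate $\min S_j$, we get $g\in M$ with $\pi(g)(a)=\sum_jc_j\|P_{S_j}a\|_V$. Hence $\|a\|_J=\sup_{g\in M}\pi(g)(a)$, and Theorem \ref{hull} applies.

(ii) Here $A$ and $A'$ denote finite initial sets. The contractions $P_A$ converge strongly to the identity of $J$, so the canonical map $J\to(J_*)^*$ is isometric. Let $\phi\in(J_*)^*$. Since $P_AJ$ is reflexive, a unique $a_A\in P_AJ$ agrees with $\phi$ on $P_A^*J^*$. We have $\|a_A\|\le\|\phi\|$, and $P_Aa_{A'}=a_A$ for $A\subset A'$. By \eqref{lower}, $\|a_{A'}-a_A\|^2\le\|a_{A'}\|^2-\|a_A\|^2$. So the net $(a_A)$ converges in $J$, and its limit represents $\phi$.

The elements $y\in B_{J_*}$ such that $y=P_A^*y$ for some $A$ are dense in $B_{J_*}$. For such $y$ and $A$, if $a\in B_J$ and $y(a)>1-\eps^2/2$, then $\|a-P_Aa\|\le\eps$ by \eqref{lower}. Thus $a\in L+\eps B_J$, where $L$ is the unit ball of the Hilbertian space $P_AJ$. The weak and weak$^*$ topologies agree on $L$. So $Sz(L,\eps)\le\omega$, and $Sz(L,\eps)=1$ if the $H_t$ are finite dimensional. We conclude with Lemma \ref{slices}.
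\end{proof}

\begin{Remark}\label{union}
Let $(V_i)_{i\in I}$ be spaces as above, on forests $T_i$. Their $c_0$-sum $V$ is a space of the same kind on the disjoint union of the $T_i$. Each segment lies in a single $T_i$. Hence $J(V)$ and $J(V)_*$ are the $\ell_2$-sums of the spaces $J(V_i)$ and $J(V_i)_*$ respectively. This will give the uniformity needed for infinite sums.
\end{Remark}

\section{Reflexive spaces with a given Szlenk index}

We now prove Theorem \ref{refl}. We use weighted norming sets as in \cite{Causey} and \cite[Section 3]{CL}, with segments of a well founded tree in the role of the Schreier sets of \cite{CL}. Fix $\alpha=\omega^\delta\in\cR$.

\begin{Lem}\label{ord}
There is a non decreasing sequence of ordinals $(\delta_m)_{m\ge0}$ such that

(a) $\delta$ is the least ordinal strictly larger than every $\delta_m$;

(b) for each $j\in\N$ there is $\gamma_j<\delta$ with $\delta_{m+j}\le\delta_m+\gamma_j$ for all $m$.
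\end{Lem}

\begin{proof}
If $\delta=\beta+1$, take $\delta_m=\beta$ and $\gamma_j=0$. If $\delta$ is a limit ordinal and $\delta=\beta+\gamma$ with $\beta,\gamma<\delta$, take $\delta_m\ge\beta$ increasing to $\delta$, and $\gamma_j=\gamma$. In the remaining case, the definition of $\cR$ forces $\delta=\omega^{\zeta+1}$ for some $\zeta$. We then take $\delta_m=\omega^\zeta\cdot m$ and $\gamma_j=\omega^\zeta\cdot j$.
\end{proof}

Put $\mu_m=\omega^{\delta_m}$. Each ordinal $\xi$ can be written uniquely as $\xi=\mu_m\cdot q_m(\xi)+\rho_m(\xi)$ with $\rho_m(\xi)<\mu_m$. Let $T$ be the set of non empty finite sequences $t=((\xi_1,n_1),\ldots,(\xi_l,n_l))$ with $\alpha>\xi_1>\cdots>\xi_l$ and $n_i\in\N$, ordered by extension. We write $r(t)=\xi_l$. All chains of $T$ are finite. A segment is an \emph{$m$-segment} if $q_m\circ r$ is constant on it.

We take $H_t=\R$, with unit vectors $e_t$ and coordinate functionals $e_t^*$, and set
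$$K_m=\Big\{2^{-m}\sum_{t\in S}\pm e_t^*:\ S\text{ an $m$-segment}\Big\},\qquad K=\bigcup_{m\ge0}K_m,$$
all choices of signs being allowed. Let $V$ be the completion of $c_{00}$ under $\|a\|_V=\sup_{f\in K}f(a)$, and let $G_\alpha=J(V)$. The family $(e_t)$ is a normalized $1$-unconditional basis of both spaces.

\begin{Prop}\label{V}
$Sz(V)\le\alpha$.
\end{Prop}

\begin{proof}
Each $K_m$ is closed under pointwise limits, and a net in $K$ with a non zero pointwise limit is eventually in a single $K_m$. So $K$ is weak$^*$-compact. By Theorem \ref{hull}, it suffices to show that $Sz(K,\eps)<\alpha$ for every $\eps>0$.

Pick $j\in\N$ with $2^{1-j}\le\eps$, and let $\nu=\max\{\mu_j,\omega^{\gamma_j}\}<\alpha$. For $f\in K_m\setminus\{0\}$, let $t$ be the largest point of the support of $f$, and define
$$h(f)=\rho_m(r(t))\ \text{ if }m<j,\qquad h(f)=q_{m-j}\big(\rho_m(r(t))\big)\ \text{ if }m\ge j.$$
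For $m\ge j$, Lemma \ref{ord}(b) gives $\mu_m=\mu_{m-j}\cdot\kappa$ for some ordinal $\kappa\le\omega^{\gamma_j}$. So $h(f)<\nu$ in both cases.

Let $U_f$ be the set of all $g\in K$ which agree with $f$ at $t$ and at all its predecessors. This is a neighborhood of $f$ in $K$, contained in $K_m$. The support of $g\in U_f$ is an $m$-segment which extends that of $f$ upwards, to some $t'\succeq t$. Hence $h(g)\le h(f)$. Suppose that $h(g)=h(f)$. If $m<j$, then $t'=t$ and $g=f$. If $m\ge j$, the identity
$$q_{m-j}(\xi)=\kappa\cdot q_m(\xi)+q_{m-j}(\rho_m(\xi))$$
shows that $q_{m-j}(r(t))=q_{m-j}(r(t'))$. So the segment from $t$ to $t'$ is an $(m-j)$-segment, $g-f\in2^{-j}K_{m-j}$ and $\|g-f\|\le2^{-j}$.

Thus $\{g\in U_f:\ h(g)\ge h(f)\}$ has diameter at most $\eps$. It follows by induction that $h\ge\xi$ on $s_\eps^\xi(K)\setminus\{0\}$. Therefore $Sz(K,\eps)\le\nu+1<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refl}]
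Propositions \ref{J}(i) and \ref{V} give $Sz(G_\alpha)\le\alpha$. For the reverse inequality, fix $m$ and let $\eps=2^{-m-1}$ and $B=B_{G_\alpha^*}$. Consider the points $t\in T$ whose first ordinal $\xi_1$ is less than $\mu_m$, and put $f_t=2^{-m}\sum_{s\preceq t}e_s^*\in B$. If $\xi<r(t)$, the functionals $f_{t^\frown(\xi,n)}$ converge weak$^*$ to $f_t$ as $n\to\infty$, and stay at distance $2^{-m}$ from it. By induction on $r(t)$, we get $f_t\in s_\eps^{r(t)}(B)$. By compactness, $s_\eps^{\mu_m}(B)\neq\emptyset$. So $Sz(G_\alpha)>\omega^{\delta_m}$ for all $m$. As $Sz(G_\alpha)$ is a power of $\omega$, Lemma \ref{ord}(a) yields $Sz(G_\alpha)=\alpha$.

Being Asplund, $G_\alpha$ does not contain $\ell_1$. By Proposition \ref{J}(ii) it is the dual of an Asplund space, so it has the Radon--Nikod\'ym property and does not contain $c_0$. By James' theorem \cite{James}, any countable part of the unconditional basis $(e_t)$ spans a reflexive space. Hence $G_\alpha$ is reflexive, and $G_\alpha^*=J(V)_*$ has index $\omega$.

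A segment contains at most one sequence of a given length. So the $e_t$ with $t$ of a given length span a Hilbert space, and the closed spans of $\{e_t:\ t\text{ has length at most }n\}$ form an exhaustion. Finally, $T$ is countable if $\alpha$ is.
\end{proof}

\section{Spaces with a given Szlenk sequence}

\subsection{Shifting a Szlenk sequence}

Let $W$ be an infinite dimensional space with an exhaustion $(W_n)_{n\in\N}$. \emph{If $W$ is separable, we always choose the $W_n$ finite dimensional.} We apply Section 2 with $T=\N$, $H_n=W_n$ and
$$\|a\|_V=\sup\Big\{\Big\|\sum_{n\in S}a_n\Big\|_W:\ S\text{ an interval}\Big\}.$$
Write $E(W)=J(V)$ and $Y(W)=J(V)_*$, so that $E(W)=Y(W)^*$. The norm of $E(W)$ is the supremum of $(\sum_j\|\sum_{n\in S_j}a_n\|^2)^{1/2}$ over families of disjoint intervals. The formula $Qa=\sum_na_n$ defines a contraction $Q:E(W)\to W$. The ranges of the projections $P_{[1,n]}^*$ form an exhaustion of $Y(W)$, and $Y(W)$ is separable if $W$ is. So the operation $Y$ can be iterated.

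This is a variant of the construction of Lindenstrauss \cite{Lind}, closely related to the $J$-sums of Bellenot \cite{Bellenot}. The next lemma is essentially theirs, and we include its short proof.

\begin{Lem}\label{split}
The map $Q^*$ is an isometry and $E(W)^*=Y(W)\oplus Q^*(W^*)$. The projection onto the second summand has norm one.
\end{Lem}

\begin{proof}
Let $a^1,\ldots,a^N\in c_{00}\cap\ker Q$ have successive supports. For any interval $S$, at most two of the sums $\sum_{n\in S}a_n^l$ are non zero. Hence $\|\sum_la^l\|^2\le2\sum_l\|a^l\|^2$. Fix $\phi\in E(W)^*$, and let $c_n$ be the norm of its restriction to the elements of $c_{00}\cap\ker Q$ supported in $(n,\infty)$. The last inequality forces $c_n\to0$.

For $w\in W_n$, let $e_n(w)$ have $n$-th coordinate $w$ and all others zero. If $w\in W_n$ and $m,m'>n$, then $|\phi(e_m(w)-e_{m'}(w))|\le2c_n\|w\|$. So $(R\phi)(w)=\lim_m\phi(e_m(w))$ exists on $\bigcup_nW_n$. This defines a linear contraction $R:E(W)^*\to W^*$, which vanishes on $Y(W)$ and satisfies $RQ^*=Id$.

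It remains to see that $\psi=\phi-Q^*R\phi$ is in $Y(W)$. If $a\in c_{00}$ is supported in $(n,\infty)$, then
$$|\psi(a)|=\lim_m|\phi(a-e_m(Qa))|\le2c_n\|a\|.$$
Hence $\|\psi-P_{[1,n]}^*\psi\|\le2c_n\to0$.
\end{proof}

\begin{Prop}\label{shift}
Let $(W^i)_{i\in I}$ be a non empty family of infinite dimensional spaces with exhaustions. Let $\bW$ and $\bY$ be the $\ell_2$-sums of the $W^i$ and of the $Y(W^i)$. Put $\tau=\omega$ if every $W^i$ is separable, and $\tau=\omega^2$ otherwise. Then $Sz(\bY)\le\tau$ and, for all $j\ge0$,
$$Sz(\bW^{(j)})\le Sz(\bY^{(j+1)})\le\max\{\tau,Sz(\bW^{(j)})\}.$$
\end{Prop}

\begin{proof}
By Remark \ref{union}, $\bY=J(V)_*$ and $\bY^*=J(V)$, where $V$ is the $c_0$-sum of the spaces $V^i$ associated with the $W^i$. Proposition \ref{J}(ii) gives $Sz(\bY)\le\tau$.

The map $a\mapsto(\sum_{m\ge n}a_{i,m})_{(i,n)}$ is an isomorphic embedding of $V$ into $c_0(I\times\N,\bW)$. By Proposition \ref{J}(i) and Theorem \ref{sums}, $Sz(\bY^*)\le Sz(\bW)$. By Lemma \ref{split}, $\bW$ is a quotient of $\bY^*$. This settles the case $j=0$.

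Lemma \ref{split} also gives $\bY^{**}\simeq\bY\oplus\bW^*$, so $\bY^{(j+1)}\simeq\bY^{(j-1)}\oplus\bW^{(j)}$ for $j\ge1$. The result follows by induction, since $Sz(\bW^{(j-2)})\le Sz(\bW^{(j)})$ for $j\ge2$.
\end{proof}

\subsection{The construction}

\begin{Lem}\label{blocks}
For each $\alpha\in\cR\cup\{\infty\}$ there is a family $\cF(\alpha)$ of infinite dimensional spaces with exhaustions whose $\ell_2$-sum has Szlenk sequence $(\alpha,\omega,\alpha,\omega,\ldots)$. It consists of one separable space if $\alpha\in\cP\cup\{\infty\}$, and of separable spaces if $\alpha=\omega_1\cdot\omega$.
\end{Lem}

\begin{proof}
If $\alpha\in\cR$ and $\alpha\ne\omega_1\cdot\omega$, take $\cF(\alpha)=\{G_\alpha\}$.

For $\alpha=\omega_1\cdot\omega=\omega^{\omega_1+1}$, take $\cF(\alpha)=\{G_\beta:\ \beta\in\cP\}$. Its $\ell_2$-sum $G$ is reflexive, and $Sz(G^*)=\omega$ by Remark \ref{union} and Proposition \ref{J}(ii). We have $Sz(G)\ge\sup\cP=\omega_1$, and $Sz(G)\le\alpha$ by Theorem \ref{sums}. Since $\omega_1\notin\cR$, we get $Sz(G)=\alpha$.

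For $\alpha=\infty$, take the James tree space $JT$. It is $J(V)$ for the dyadic tree, with $H_t=\R$ and $\|a\|_V=\sup_S|\sum_{t\in S}a_t|$. Lindenstrauss and Stegall \cite{LS} proved that $JT^*/JT_*\simeq H$ and $JT^{**}\simeq JT\oplus H$, where $H$ is a non separable Hilbert space. In particular $Sz(JT)=\infty$. Proposition \ref{J}(ii) gives the known equality $Sz(JT_*)=\omega$. Having index at most $\omega$ is a three space property \cite{BL}, so $Sz(JT^*)=\omega$. Finally, $JT^{(j+2)}\simeq JT^{(j)}\oplus H$ for all $j$.
\end{proof}

\begin{Prop}\label{exist}
Let $(\alpha_k)_{k\ge0}$ be admissible. Assume that $\alpha_0,\alpha_1>\omega$, or that every $\alpha_k$ is in $\cP\cup\{\omega_1\cdot\omega,\infty\}$. Then $(\alpha_k)$ is the Szlenk sequence of a Banach space. This space can be chosen separable if every $\alpha_k$ is in $\cP\cup\{\infty\}$.
\end{Prop}

\begin{proof}
Write $Y^0(W)=W$ and $Y^{n+1}(W)=Y(Y^n(W))$. For $m\ge0$, let
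$$X_m=\Big(\sum_{k\ge m}\ \sum_{W\in\cF(\alpha_k)}Y^{k-m}(W)\Big)_{\ell_2}.$$
Then $X_m=Z_m\oplus\bY_m$, where $Z_m$ collects the terms with $k=m$. The space $Z_m$ has Szlenk sequence $(\alpha_m,\omega,\alpha_m,\omega,\ldots)$. Proposition \ref{shift} applies with $\bW=X_{m+1}$ and $\bY=\bY_m$. Under either assumption, its ordinal $\tau$ satisfies $\tau\le\alpha_k$ for all $k$.

We prove by induction on $j$ that $Sz(X_m^{(j)})=\alpha_{m+j}$ for all $m$. This holds for $j=0$, because $Sz(Z_m)=\alpha_m$ and $Sz(\bY_m)\le\tau$. If it holds for $j$, Proposition \ref{shift} gives $Sz(\bY_m^{(j+1)})=Sz(X_{m+1}^{(j)})=\alpha_{m+j+1}$. By admissibility, $Sz(Z_m^{(j+1)})\le\alpha_{m+j+1}$. So it holds for $j+1$.

The space $X_0$ is as required. If every $\alpha_k$ is in $\cP\cup\{\infty\}$, it is a countable sum of separable spaces.
\end{proof}

\section{Iterated duals of separable spaces}

The missing half of Theorem \ref{sep} is the following statement.

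\begin{Prop}\label{countable}
If $X$ is separable and $X^{(k)}$ is Asplund, then $Sz(X^{(k)})<\omega_1$.
\end{Prop}

Let $SB$ be the standard Borel space of closed subspaces of $C(2^\N)$. There are Borel maps $d_n:SB\to C(2^\N)$ such that $(d_n(Z))_n$ is a dense sequence in $Z$ for every $Z\in SB$ (see \cite[Theorem 12.13]{Kechris}). We use two known results.

Bossard \cite[Theorem 4.11]{Bossard} proved that $Sz$ is a coanalytic rank on the spaces with separable dual. Consequently, if $\cA\subset SB$ is analytic and consists of Asplund spaces, then $\sup_{Z\in\cA}Sz(Z)<\omega_1$.

Lancien \cite{Lancien} proved that if $\xi<\omega_1$ and $Sz(Z)>\xi$, then $Z$ has a separable subspace of index greater than $\xi$.

The next lemma is an elementary relative of a theorem of Dodos \cite{Dodos}. It does not require the duals to be separable.

\begin{Lem}\label{analytic}
If $\cA\subset SB$ is analytic, then so is the set $\cA'$ of all $F\in SB$ which embed isometrically into $Z^*$ for some $Z\in\cA$.
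\end{Lem}

\begin{proof}
Let $u,v$ range over finitely supported rational sequences. Write $d_u=\sum_nu_nd_n$ and, for $b\in\R^{\N\times\N}$, $b(u,v)=\sum_{m,n}b_{mn}u_mv_n$. Consider the triples $(F,Z,b)$ such that, for all $u$ and $v$,
$$|b(u,v)|\le\|d_u(F)\|\,\|d_v(Z)\|$$
and, for all $u$,
$$\|d_u(F)\|=\sup\{b(u,v):\ \|d_v(Z)\|\le1\}.$$
They form a Borel set. The first condition says that $b$ defines a bilinear form of norm at most one on $F\times Z$. The second says that the associated operator $F\to Z^*$ is isometric. So $\cA'$ is the projection of the analytic set of those triples for which $Z\in\cA$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{countable}]
We may assume that $k\ge1$ and $X\in SB$. Define analytic sets by $\cA_0=\{X\}$ and $\cA_{j+1}=\cA_j'$.

For $j\ge1$, every separable subspace of $X^{(j)}$ is isometric to a member of $\cA_j$. This is clear for $j=1$. A separable subspace of $X^{(j+1)}$ is normed by some separable $Z\subset X^{(j)}$, so it embeds isometrically into $Z^*$. This gives the induction step.

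On the other hand, every member of $\cA_j$ is isometric to a space $M/N$, with $N\subset M\subset X^{(j)}$ closed subspaces. This also follows by induction, since $(M/N)^*=N^\perp/M^\perp$.

So the members of $\cA_k$ are Asplund, and by Bossard's theorem their indices are bounded by some $\xi<\omega_1$. All separable subspaces of $X^{(k)}$ then have index at most $\xi$. By Lancien's theorem, $Sz(X^{(k)})\le\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
The conditions are necessary by Proposition \ref{countable}, and sufficient by Proposition \ref{exist}.
\end{proof}

\section{Iterated duals of spaces with Szlenk index $\omega$}

\subsection{Localization}

Let $\lambda$ be an infinite cardinal and $\lambda^+$ its successor cardinal. If $A$ is a closed subspace of $X$ and $k$ is even, we view $A^{(k)}$ as a subspace of $X^{(k)}$, through the $k$-th adjoint of the inclusion.

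For even $k$, we say that $X$ is \emph{$(k,\lambda)$-local} if each element of $X^{(k)}$ lies in $A^{(k)}$ for some subspace $A\subset X$ of density at most $\lambda$. In that case, any subspace of $X^{(k)}$ of density at most $\lambda$ lies in a single such $A^{(k)}$. It follows that
\begin{equation}\label{compose}
X\ (2,\lambda)\text{-local and }X^{**}\ (k,\lambda)\text{-local}\ \Longrightarrow\ X\ (k+2,\lambda)\text{-local}.
\end{equation}

\begin{Lem}\label{tight}
If $Sz(X^*)<\lambda^+$, then $X$ is $(2,\lambda)$-local.
\end{Lem}

\begin{proof}
Let $D$ be the union of the weak$^*$-closures in $X^{**}$ of the subsets of $B_X$ of cardinality at most $\lambda$. Then $D$ contains the weak$^*$-closure of each of its subsets of cardinality at most $\lambda$. In particular, $D$ is norm closed. So it suffices to show that $d(u,D)\le\eps$ for all $u\in B_{X^{**}}$ and $\eps>0$.

Put $K_\xi=s_\eps^\xi(B_{X^{**}})$, and let $\xi$ be the least ordinal such that $u$ is not in the weak$^*$-closure of $D\cap K_\xi$. Then $\xi<\lambda^+$, and $\xi>0$ by Goldstine's theorem. Fix a weak$^*$-closed neighborhood $U$ of $u$ which misses $D\cap K_\xi$.

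If $\xi$ were a limit ordinal, we could pick $u_\zeta\in U\cap D\cap K_\zeta$ for all $\zeta<\xi$. A weak$^*$ cluster point of this net would lie in $U\cap D\cap K_\xi$. So $\xi=\zeta+1$ for some $\zeta$.

The set $C=U\cap D\cap K_\zeta$ contains no infinite sequence with mutual distances greater than $\eps$, since a cluster point would again lie in $U\cap D\cap K_\xi$. Hence $C\subset\Phi+\eps B_{X^{**}}$ for a finite set $\Phi\subset D$. The set $\Phi+\eps B_{X^{**}}$ is weak$^*$-closed, and $u$ is in the weak$^*$-closure of $C$. Thus $d(u,D)\le\eps$.
\end{proof}

We now use Raja's non separable version \cite{Raja} of the renorming theorem of Knaust, Odell and Schlumprecht. It states that if $Sz(X)=\omega$, then $X$ has an equivalent norm for which every set $s_\eps(B_{X^*})$ is contained in $rB_{X^*}$ for some $r=r(\eps)<1$.

\begin{Lem}\label{transfer}
Let $X$ be equipped with such a norm. There are numbers $\eta(\eps)\in(0,1)$, $\eps>0$, with the following property. For each subspace $A\subset X$ of density at most $\lambda$, there is a subspace $F\subset X^*$ of density at most $\lambda$ such that, for all even $k\ge0$, all $\eps>0$ and all $\phi\in B_{X^{(k+1)}}$,
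$$\big\|\phi|_{A^{(k)}}\big\|>1-\eta(\eps)\ \Longrightarrow\ d(\phi,F^{(k)})\le\eps.$$
\end{Lem}

\begin{proof}
It is enough to consider $\eps=1/n$, $n\in\N$. Choose $\eta(\eps)$ so that all elements of $s_\eps(B_{X^*})$ have norm less than $1-\eta(\eps)$. For $x\in B_X$, the weak$^*$-compact set $\{f\in B_{X^*}:\ f(x)\ge1-\eta(\eps)\}$ misses $s_\eps(B_{X^*})$. So it is contained in $\Phi(x,\eps)+\eps B_{X^*}$ for some finite set $\Phi(x,\eps)$. Let $F$ be the closed span of the sets $\Phi(x,1/n)$, where $n\in\N$ and $x$ runs through a dense subset of $B_A$ of cardinality at most $\lambda$. The implication then holds for $k=0$.

Let $R:X^*\to A^*$ be the restriction map and $\Pi:X^*\to X^*/F$ the quotient map. The implication for $k$ reads
$$\|\phi\|\le1\ \text{ and }\ \|R^{(k)}\phi\|>1-\eta(\eps)\ \Longrightarrow\ \|\Pi^{(k)}\phi\|\le\eps.$$
It passes from $k$ to $k+2$ by Goldstine's theorem and the weak$^*$ lower semicontinuity of $\|R^{(k+2)}(\cdot)\|$ and $\|\Pi^{(k+2)}(\cdot)\|$.
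\end{proof}

\begin{Prop}\label{local}
Let $k\ge2$ be even. Assume that $Sz(X)=\omega$ and that $X$ is $(k,\lambda)$-local.

(i) The space $X^*$ is $(k,\lambda)$-local.

(ii) Suppose that $X^{(k)}$ is Asplund, and that either $\lambda=\aleph_0$ or $X^{(k-1)}$ is Asplund. Then $Sz(X^{(k)})\le\lambda^+\cdot\omega$.
\end{Prop}

\begin{proof}
Both statements are isomorphic, so we may use the norm of Lemma \ref{transfer}.

(i) Let $\phi\in X^{(k+1)}$ have norm one. It is normed by a sequence in $X^{(k)}$, so $\|\phi|_{A^{(k)}}\|=1$ for some $A\subset X$ of density at most $\lambda$. The corresponding space $F$ satisfies $\phi\in F^{(k)}$.

(ii) Let $\eps\in(0,1)$ and $x\in B_{X^{(k)}}$. Choose $A$ of density at most $\lambda$ with $x\in A^{(k)}$, and let $F$ be given by Lemma \ref{transfer}. The space $F^{(k-1)}$ is a quotient of $X^{(k)}$, hence Asplund. The inclusion $F^{(k)}\subset X^{(k+1)}$ is the adjoint of the quotient map. So $F^{(k)}$ is weak$^*$-closed, distances to it are attained, and
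$$\{\phi\in B_{X^{(k+1)}}:\ \phi(x)>1-\eta(\eps)\}\subset2B_{F^{(k)}}+\eps B_{X^{(k+1)}}.$$
Moreover, $Sz(2B_{F^{(k)}})=Sz(F^{(k-1)})$. By Lemma \ref{slices}, it remains to check that $Sz(F^{(k-1)})\le\lambda^+$.

If $\lambda=\aleph_0$, this follows from Proposition \ref{countable}. Otherwise $X^*,\ldots,X^{(k)}$ are all Asplund, and so are $F,\ldots,F^{(k-1)}$. An Asplund space has the same density as its dual (see \cite{DGZ}). Hence $F^{(k-1)}$ has density at most $\lambda$, and the weak$^*$ topology of its dual ball has a base of cardinality at most $\lambda$. A strictly decreasing transfinite sequence of closed subsets of this ball therefore has length less than $\lambda^+$. This gives the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{nonsep}}

\begin{proof}
Part (i) and the sufficiency in (ii) are contained in Proposition \ref{exist}. Assume now that $Sz(X)=Sz(X^*)=\omega$. By Lemma \ref{tight}, $X$ is $(2,\aleph_0)$-local. Suppose that $X$ is $(k,\aleph_0)$-local for some even $k\ge2$. Proposition \ref{local}(i), applied to $X$ and then to $X^*$, shows that $X^*$ and $X^{**}$ are $(k,\aleph_0)$-local. By \eqref{compose}, $X$ is $(k+2,\aleph_0)$-local.

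So $X$ and $X^*$ are $(k,\aleph_0)$-local for all even $k\ge2$. We apply Proposition \ref{local}(ii) to both spaces. For every $j$, it shows that $Sz(X^{(j)})$ is either $\infty$ or at most $\omega_1\cdot\omega$. The only uncountable member of $\cR$ which does not exceed $\omega_1\cdot\omega$ is $\omega_1\cdot\omega$ itself.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
For $n=1$, use the spaces $G_\alpha^*$ and $c_0$. For $n\ge2$, Theorem \ref{nonsep}(ii) excludes all other values. It also realizes the sequence made of $n$ terms $\omega$ followed by a constant $\alpha\in\cP\cup\{\omega_1\cdot\omega,\infty\}$.
\end{proof}

\subsection{The remaining case}

A single term equal to $\omega$ already imposes a restriction.

\begin{Prop}\label{mixed}
Let $Sz(X)=\omega$ and let $k\ge2$ be even. Assume that $X^{(k-1)}$ and $X^{(k)}$ are Asplund, and let $\lambda$ be the cardinality of $Sz(X^{(k-1)})$. Then $Sz(X^{(k)})\le\lambda^+\cdot\omega$.
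\end{Prop}

\begin{proof}
By Lemma \ref{tight}, the spaces $X,X^{**},\ldots,X^{(k-2)}$ are $(2,\lambda)$-local. By \eqref{compose}, $X$ is $(k,\lambda)$-local, and Proposition \ref{local}(ii) applies.
\end{proof}

\begin{Remark}
Apply Proposition \ref{mixed} to a space and to its dual. It shows that no Szlenk sequence begins with $(\omega,\omega^2,\omega_2\cdot\omega)$ or with $(\omega^2,\omega,\omega^2,\omega_2\cdot\omega)$. So neither hypothesis of Theorem \ref{nonsep}(i) can be dropped. The bound in Proposition \ref{mixed} is optimal for $\lambda=\aleph_0$, by Proposition \ref{exist}. We do not know whether it is optimal for uncountable $\lambda$. The description of the Szlenk sequences of non separable spaces with exactly one of $\alpha_0,\alpha_1$ equal to $\omega$ remains open.
\end{Remark}

\end{document}
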